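\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{{\rm b}}
\newcommand{\bm}{{\rm b}^{BM}}
\newcommand{\LL}{{\mathbf L}}

\begin{document}
\title[Sharp lower bounds from singular homology]
{Sharp lower bounds from singular homology for computation trees and arithmetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma\subset\Real^n$ be a semialgebraic set that is a union of $\kappa$ locally closed sets, and let $\bb(\Sigma)$ be the sum of its singular Betti numbers. We show that an algebraic computation tree deciding $\Sigma$ has height, and an arithmetic network deciding $\Sigma$ has size, at least
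$$c\,\frac{\log \bb(\Sigma)}{\kappa},$$
and that the denominator is optimal for every $\kappa$. Thus Yao's bound for Borel--Moore homology is true for the singular homology of locally closed sets, and false for general sets. This answers a question of Gabrielov and Vorobjov. For a projection $\rho$ we obtain the bound $c\log\bb_m(\rho(\Sigma))/(m+1)$, which is also optimal.

The method yields the sharp form of the Thom--Milnor bound for arbitrary semialgebraic sets. For $s\ge n\ge\kappa$, the largest value of $\bb(\Sigma)$ among such unions defined by $s$ polynomials of degree at most $d$ is $\Theta(\kappa sd/n)^n$, with absolute constants.
\end{abstract}
\maketitle

\section{Introduction}

Computation trees and arithmetic networks are the standard sequential and parallel models for deciding membership in a semialgebraic set.

\begin{definition}
An {\em algebraic computation tree} with inputs $x_1,\dots,x_n$ is a finite rooted tree with three kinds of vertices.
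\begin{enumerate}
\item A {\em computation vertex} has one child and applies $+$, $-$ or $\times$ to two operands. An operand is a real constant, an input, or a value computed at an ancestor.
\item A {\em branch vertex} has three children, one for each sign of an operand.
\item A {\em leaf} is labelled Yes or No. Its {\em leaf set} consists of the inputs that reach it.
\end{enumerate}
The tree {\em decides} the union of its Yes leaf sets. Its {\em height} is the length of its longest path.
\end{definition}

Allowing division would change the height by at most a constant factor.

\begin{definition}[\cite{Gathen}]
An {\em arithmetic network} is an acyclic circuit with $n$ real inputs and one Boolean output. It has real constants, gates $+,-,\times$, Boolean gates, {\em sign gates} that compare a number with $0$, and {\em selection gates} that pass on one of two numbers according to a Boolean value. It decides the set of inputs with output {\bf true}. Its {\em size} is the number of gates, inputs included. Its {\em depth} is the length of the longest path from an input to the output.
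\end{definition}

All sets below are semialgebraic, and homology has rational coefficients. We write $\bb_m$ for the $m$-th singular Betti number and $\bb$ for the sum of these numbers. For a locally closed set, $\bm$ is the sum of its Borel--Moore Betti numbers. Logarithms are binary. The letters $c,c_1,c_2,C$ denote positive absolute constants, which may change from line to line.

Ben-Or \cite{BenOr} bounded the height of a tree in terms of $\bb_0$. Yao extended this to all degrees.

\begin{proposition}[\cite{Yao}]\label{pr:yao}
A tree deciding a bounded locally closed set $\Sigma\subset\Real^n$ has height at least $c_1\log\bm(\Sigma)-c_2n$.
\end{proposition}

Monta\~na, Morais and Pardo \cite{MMP} proved the parallel counterpart, the depth bound $\Omega(\sqrt{\log\bm(\Sigma)/n})$. Both proofs use the subadditivity of $\bm$ over the pieces of a partition, a property that singular homology lacks. Gabrielov and Vorobjov asked in \cite{GV14} whether a bound like Yao's nevertheless holds for singular homology. Using their approximation of arbitrary sets by compact ones \cite{GV09}, they obtained the following.

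\begin{proposition}[\cite{GV14,GV15}]\label{pr:gv}
Let $\Sigma\subset\Real^n$, and let $\rho:\Real^n\to\Real^{n-r}$ be the coordinate projection. The height of a tree deciding $\Sigma$ is at least each of
$$\frac{c\log\bb(\Sigma)}{n},\qquad \frac{c_1\log\bb_m(\Sigma)}{m+1}-c_2n,\qquad \frac{c_1\log\bb_m(\rho(\Sigma))}{(m+1)^2}-\frac{c_2n}{m+1}.$$
The depth of a network deciding $\Sigma$ is at least each of
$$c_1\sqrt{\frac{\log\bb(\Sigma)}{n}}-c_2\log n,\qquad \frac{c_1\sqrt{\log\bb(\rho(\Sigma))}}{n}-c_2\log n.$$
\end{proposition}

The bounds for trees lose a factor of up to $n$ against Proposition~\ref{pr:yao}, even when $\Sigma$ is locally closed. As far as we know, it was open whether any such loss is real. We show that it is, and that the following invariant measures it.

\begin{definition}
For $\Sigma\ne\emptyset$, let $\kappa(\Sigma)$ be the least number of locally closed semialgebraic sets whose union is $\Sigma$.
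\end{definition}

Nothing is assumed about the complexity of these sets. Grouping the strata of a stratification by dimension gives $\kappa(\Sigma)\le n+1$.

The paper has three main results. Theorem~\ref{th:general} is the lower bound $c\log\bb(\Sigma)/\kappa(\Sigma)$ on the height of a tree and on the size of a network. For locally closed sets this is Yao's bound for singular homology, with no additive term. Theorem~\ref{th:proj} replaces $(m+1)^2$ by $m+1$ in the bound for projections. Theorem~\ref{th:sharp} shows that both are optimal up to the constant, already for trees with linear tests.

The third result concerns the number of polynomials and their degree. If $\Sigma$ is defined by an arbitrary Boolean formula in $s$ polynomials of degree at most $d$, then $\bb(\Sigma)=O(s^2d)^n$ by \cite{GV05} and $\bb_m(\Sigma)=O((m+1)sd)^n$ by \cite{GV09}. For $s\ge n$, generic arrangements give only $\Omega(sd/n)^n$. Theorem~\ref{th:milnor} closes the gap: the maximum is $\Theta(\kappa sd/n)^n$. So it is $\Theta(sd/n)^n$ for locally closed sets and $\Theta(sd)^n$ for arbitrary ones. The upper bound $O(sd)^n$ can also be extracted from \cite{GV09} and \cite{BPR}; the dependence on $\kappa$ and the matching examples are new.

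On depth we prove less. Proposition~\ref{pr:depth} shows that the denominator $n$ in the last bound of Proposition~\ref{pr:gv} is necessary. We do not settle whether the square root in the depth bounds can be removed.

The main tool is a substitute for subadditivity, Lemma~\ref{le:sub}. It bounds $\bb(\Sigma)$ by a sum over sequences of at most $2\kappa$ leaves, alternately Yes and No. The chain of closures in its proof is Hausdorff's difference hierarchy; see \cite{DM}. The perturbation in Lemma~\ref{le:dual} is modelled on that of \cite{GV09}. Quantitative questions about constructible sheaves were studied earlier by Basu \cite{Basu}.

\section{Further properties of trees and networks}

\subsection{Sign trees}
A {\em sign tree} is a finite tree in which every inner vertex branches three ways on the sign of a polynomial. Its leaf sets are locally closed and partition $\Real^n$. Omitting the computation vertices turns a computation tree into a sign tree.

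A network of size $h$ can be simulated by a computation tree of height at most $h$. Visit the gates in a topological order, using a computation vertex for each arithmetic gate and a branch vertex for each sign gate. Along a given path, the Boolean values and the choices of the selection gates are then known.

A computation tree of height $h$ has at most $3^h$ leaves. It has at most $(3^h-1)/2$ inner vertices, so it reads fewer than $3^h$ inputs. Hence, if it decides $\Sigma$,
\begin{equation}\label{eq:range}
\kappa(\Sigma)\le 3^h,\qquad \bb_m(\rho(\Sigma))=0\ \text{ for }\ m\ge3^h.
\end{equation}

\subsection{Sets cut out by short programs}
Let $Y'$ be closed in a locally closed set $Y$. By the long exact sequence in Borel--Moore homology,
\begin{equation}\label{eq:bm}
\begin{aligned}
\bm(Y)&\le\bm(Y')+\bm(Y\setminus Y'),\\
\bm(Y\setminus Y')&\le\bm(Y)+\bm(Y').
\end{aligned}
\end{equation}
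For compact $Y$ we have $\bm(Y)=\bb(Y)$. The next lemma is a variant of the arguments of Ben-Or and Yao.

\begin{lemma}\label{le:short}
Let $\ell\ge1$. Let $X$ be the subset of a product of compact intervals given by at most $\ell$ conditions $P\,\sigma\,t$, where $t\in\Real$ and $\sigma\in\{<,\le,=,\ge,>\}$. Suppose that each $P$ is a constant, a variable, or a value computed by one fixed straight-line program with at most $\ell$ operations. Then $\bm(X)\le C_0^{\ell}$, where $C_0=2\cdot3^8$.
\end{lemma}

\begin{proof}
By (\ref{eq:bm}), a strict inequality can be replaced by two alternatives: the non-strict inequality and the equation. So it suffices to show that $\bb(X)\le3^{8\ell}$ when no inequality is strict.

At most $3\ell$ variables occur in the program and the conditions. The others contribute a contractible factor, which we drop. Write the constraint on each remaining variable as one quadratic inequality. Introduce a new variable and a quadratic equation for each operation. Replace each inequality $u\ge0$ by $u=z^2$, with a new variable $z$.

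This gives a real algebraic set $V$, defined by equations of degree at most $2$ in at most $8\ell$ variables. The projection $V\to X$ has a continuous section, with $z=\sqrt u$, so $\bb(X)\le\bb(V)$. Milnor's theorem \cite{Milnor} bounds the total Betti number of a set defined by equations of degree at most $D$ in $N$ variables by $D(2D-1)^{N-1}$. Hence $\bb(V)\le3^{8\ell}$.
\end{proof}

\section{Topological tools}

This section collects known results. We say that a statement holds for $0<t_1\ll\dots\ll t_k\ll1$ if it holds for every small enough $t_k$, every $t_{k-1}$ small enough in terms of $t_k$, and so on.

\subsection{Triviality and Betti numbers}

\begin{proposition}[Hardt; \cite{BCR}, Section 9.3]\label{pr:hardt}
Let $u:Y\to\Real$ be continuous and semialgebraic, and fix a finite partition of $Y$. Let $I=(0,t_0)$ with $t_0$ small enough, or $I=(t_0,\infty)$ with $t_0$ large enough. There is a homeomorphism $u^{-1}(I)\cong F\times I$ that turns $u$ into the second projection and each part into a product $F'\times I$.
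\end{proposition}

\begin{proposition}[\cite{BPR}]\label{pr:bpr}
Let $S\subset\Real^n$ be defined by a formula without negations, with atoms $P\ge0$, $P\le0$, $P=0$, involving $t\ge n$ polynomials of degree at most $d$. Then
$$\bb(S)\le\sum_{i=0}^n\sum_{j=0}^{n-i}\binom tj6^jd(2d-1)^{n-1}\le(Ctd/n)^n.$$
\end{proposition}

The next two results are needed only for projections.

\begin{proposition}[\cite{GV09}, main theorem, part (i); see also \cite{GV14}]\label{pr:tel}
Let $S_{\delta,\eps}$, for $\delta>0$ and $\eps\ge0$, be a semialgebraic family of compact subsets of a compact set, decreasing in $\delta$ and increasing in $\eps$. Suppose that $S_{\delta,0}=\bigcap_{\eps>0}S_{\delta,\eps}$, and that $S_{\delta,0}$ lies in the interior of $S_{\delta',\eps}$ whenever $\delta'<\delta$ and $\eps>0$. Then, for $0<\eps_0\ll\delta_0\ll\dots\ll\eps_m\ll\delta_m\ll1$,
$$\bb_m\Big(\bigcup_{\delta>0}S_{\delta,0}\Big)\le\bb_m(S_{\delta_0,\eps_0}\cup\dots\cup S_{\delta_m,\eps_m}).$$
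\end{proposition}

\begin{proposition}[\cite{GVZ}, Theorem 1]\label{pr:gvz}
Let $X\to Y$ be a continuous semialgebraic surjection with $X$ compact. Let $W_p$ be the fibre product of $p+1$ copies of $X$ over $Y$. Then $\bb_m(Y)\le\sum_{p=0}^m\bb_{m-p}(W_p)$.
\end{proposition}

\subsection{Constructible sheaves}
Let $\mathcal D$ consist of the bounded complexes of sheaves of $\Q$-vector spaces on $\Real^n$ that have compact support and are {\em constructible}. The latter means that their cohomology sheaves are locally constant of finite rank on the parts of a finite semialgebraic partition. We work in the derived category. For $G\in\mathcal D$ put
$$\gamma(G)=\sum_i\dim H^i(\Real^n;G).$$
For a locally closed set $A$ with inclusion $j$, put $G_A=j_!j^{-1}G$ and $R\Gamma_AG=Rj_*j^!G$. Let $\DD$ be Verdier duality. We use the following facts; see \cite[Chapters 2, 3, 8]{KS}, and \cite{Sch} for the semialgebraic setting.
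\begin{itemize}
\item[(S1)] $G_A$, $R\Gamma_AG$ and $\DD G$ belong to $\mathcal D$, and $\gamma(G)$ is finite.
\item[(S2)] $(G_A)_B\cong G_{A\cap B}$ and $R\Gamma_BR\Gamma_AG\cong R\Gamma_{A\cap B}G$.
\item[(S3)] If $A'$ is closed in $A$, there are distinguished triangles
$$G_{A\setminus A'}\to G_A\to G_{A'},\qquad R\Gamma_{A'}G\to R\Gamma_AG\to R\Gamma_{A\setminus A'}G.$$
\item[(S4)] $\DD(G_A)\cong R\Gamma_A\DD G$, $\ \DD\DD G\cong G$, and $\gamma(\DD G)=\gamma(G)$.
\item[(S5)] $G_A$ and $R\Gamma_AG$ are supported in the closure of $A\cap\operatorname{supp}G$.
\item[(S6)] If $A$ is bounded, then $\gamma(\Q_A)=\bm(A)$.
\end{itemize}

For an arbitrary subspace $\Sigma$, the relative groups $H^*(\Real^n,\Sigma;G)$ are the cohomology of the shifted cone of the restriction map between the sections of the Godement resolutions of $G$ and $G|_\Sigma$; compare \cite[II.12]{Bredon}. They fit into the long exact sequence of the pair. Since the Godement construction is exact, they also turn distinguished triangles into long exact sequences.

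\section{Lower bounds}

\begin{theorem}\label{th:general}
Let a nonempty set $\Sigma$ be decided by an algebraic computation tree of height $h$, or by an arithmetic network of size $h$. Then
$$h\ge c\,\frac{\log\bb(\Sigma)}{\kappa(\Sigma)}.$$
In the case of a network, also $h\ge c\sqrt{\log\bb(\Sigma)}$.
\end{theorem}

The proof needs two lemmas. The first exchanges the operations $G_A$ and $R\Gamma_AG$ at the price of perturbing $A$. For a set given by finitely many polynomial conditions,
$$A=\{f_i\ge0,\ g_j>0\},\qquad\text{put}\qquad A^*=\{f_i+\eps>0,\ g_j-\delta\ge0\}.$$
This is a description of the same form, so the operation can be repeated.

\begin{lemma}\label{le:dual}
For $G\in\mathcal D$ and $0<\eps\ll\delta\ll1$,
$$\gamma(R\Gamma_AG)=\gamma(G_{A^*}),\qquad \gamma(G_A)=\gamma(R\Gamma_{A^*}G).$$
\end{lemma}

\begin{proof}
Let $Y$ be locally closed and let $u$ be a continuous semialgebraic function. We claim that for all small $t>0$ the restriction
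\begin{equation}\label{eq:collar}
H^*(Y\cap\{u>0\};G)\to H^*(Y\cap\{u\ge t\};G)
\end{equation}
is an isomorphism. Apply Proposition~\ref{pr:hardt} to $u|_Y$ and a partition for which $G$ is constructible. On $F\times(0,t_0)$ the cohomology sheaves of $G$ are locally constant along the intervals, so $G$ is a pull-back from $F$ \cite[Proposition 2.7.8]{KS}. Therefore restriction from $F\times(0,t]$ to $F\times\{t\}$ is an isomorphism in cohomology. The claim follows from the Mayer--Vietoris sequence of the closed cover by $\{u\le t\}$ and $\{u\ge t\}$.

Let $f$ be the minimum of $1$ and the $f_i$, and let $g$ be the minimum of $1$ and the $g_j$. Put $U=\{g>0\}$ and $K=\{g\ge\delta\}$. Since $A=U\cap\{f\ge0\}$ is closed in $U$, (S3) shows that $\gamma(R\Gamma_AG)$ is the sum of the dimensions of the kernel and cokernel of
\begin{equation}\label{eq:res}
H^*(U;G)\to H^*(U\cap\{f<0\};G).
\end{equation}
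Use (\ref{eq:collar}) with $u=g$ and $t=\delta$, for $Y=\Real^n$ and for $Y=\{f<0\}$. This replaces $U$ by $K$ on both sides of (\ref{eq:res}). Then use it with $Y=K$, $u=-f$ and $t=\eps$. This identifies (\ref{eq:res}) with
$$H^*(K;G)\to H^*(K\cap\{f\le-\eps\};G).$$
Both sets here are closed, and their difference is $A^*$. By (S3), the dimensions of the kernel and cokernel add up to $\gamma(G_{A^*})$. This proves the first equality.

Applying it to $\DD G$ and using (S4), we get
$$\gamma(G_A)=\gamma(R\Gamma_A\DD G)=\gamma((\DD G)_{A^*})=\gamma(R\Gamma_{A^*}G).\qedhere$$
\end{proof}

Now let $\Sigma$ be a union of leaf sets of a sign tree, and put $\kappa=\kappa(\Sigma)$. Describe each nonempty leaf set by the conditions along its path, writing an equation $P=0$ as $P\ge0$, $-P\ge0$. Call a sequence $\LL=(L_1,\dots,L_a)$ of nonempty leaf sets {\em alternating} if $L_i\subset\Sigma$ for odd $i$ and $L_i\cap\Sigma=\emptyset$ for even $i$. For such a sequence define
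$$B_a=L_a,\qquad B_{i-1}=B_i^*\cap L_{i-1}\quad(i=a,\dots,2),\qquad B(\LL)=B_1,$$
where $B_i^*$ is formed with parameters $\eps_i,\delta_i$.

\begin{lemma}\label{le:sub}
Let $Q$ be a sufficiently large closed cube centred at the origin. For $0<\eps_2\ll\delta_2\ll\dots\ll\eps_{2\kappa}\ll\delta_{2\kappa}\ll1$,
$$\bb(\Sigma)\le\sum_{a=1}^{2\kappa}\ \sum_{\LL}\bm(B(\LL)\cap Q),$$
where the inner sum is over the alternating sequences of length $a$.
\end{lemma}

\begin{proof}
{\em Step 1: two subadditive quantities.} For $G\in\mathcal D$ put
$$\varphi(G)=\sum_i\dim H^i(\Sigma;G|_\Sigma),\qquad\psi(G)=\sum_i\dim H^i(\Real^n,\Sigma;G).$$
Both are subadditive on distinguished triangles. The sequence of the pair gives
\begin{equation}\label{eq:pair}
\varphi(G)\le\gamma(G)+\psi(G),\qquad\psi(G)\le\gamma(G)+\varphi(G).
\end{equation}
At each vertex of the tree, the zero branch is closed in the set of inputs reaching that vertex. The other two branches are disjoint and relatively open. So (S3) and induction on the tree give
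$$\varphi(G)\le\sum_L\varphi(G_L),\qquad\psi(G)\le\sum_L\psi(R\Gamma_LG),$$
with sums over all leaf sets.

If $L\cap\Sigma=\emptyset$, then $G_L|_\Sigma=0$, so $\varphi(G_L)=0$.

If $L\subset\Sigma$, then $\psi(R\Gamma_LG)=0$. Indeed, the inclusion of $L$ factors through the inclusion $e:\Sigma\to\Real^n$. Hence $R\Gamma_LG=Re_*H$ for a complex $H$ on $\Sigma$. For the inclusion of any subspace we have $e^{-1}Re_*H\cong H$. So the restriction from $H^*(\Real^n;Re_*H)$ to $H^*(\Sigma;e^{-1}Re_*H)$ is the identity of $H^*(\Sigma;H)$, and the relative groups vanish.

Together with (\ref{eq:pair}), these observations give
\begin{equation}\label{eq:rec}
\begin{aligned}
\varphi(G)&\le\sum_{L\subset\Sigma}\big(\gamma(G_L)+\psi(G_L)\big),\\
\psi(G)&\le\sum_{L\cap\Sigma=\emptyset}\big(\gamma(R\Gamma_LG)+\varphi(R\Gamma_LG)\big).
\end{aligned}
\end{equation}

{\em Step 2: iteration.} By Proposition~\ref{pr:hardt}, applied to the maximum norm, $\Sigma\cap Q$ is a deformation retract of $\Sigma$. Sheaf cohomology and singular cohomology agree on semialgebraic sets, so $\bb(\Sigma)=\varphi(\Q_Q)$.

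Write $[A]_iG$ for $G_A$ if $i$ is odd, and for $R\Gamma_AG$ if $i$ is even. For an alternating sequence $\LL$ of length $a$ put
$$G^0=\Q_Q,\qquad G^i=[L_i]_iG^{i-1},\qquad G^{\LL}=G^a.$$
Apply the two inequalities (\ref{eq:rec}) in turn, $2\kappa+1$ times in all. If $G^\LL=0$ for every $\LL$ of length $2\kappa+1$, we obtain
\begin{equation}\label{eq:sum}
\bb(\Sigma)\le\sum_{a=1}^{2\kappa}\sum_\LL\gamma(G^\LL).
\end{equation}

{\em Step 3: termination.} Put $F_0=\Real^n$, and
$$F_a=\overline{F_{a-1}\cap\Sigma}\ \text{ for odd }a,\qquad F_a=\overline{F_{a-1}\setminus\Sigma}\ \text{ for even }a.$$
By (S5), $G^\LL$ is supported in $F_a$ when $\LL$ has length $a$. We show that $F_{2\kappa+1}$ is empty.

Write $\Sigma$ as a union of $\kappa$ locally closed sets. Choose a finite stratification of $\Real^n$ compatible with them, in which the closure of each stratum is a union of strata \cite[Section 9.1]{BCR}. Every $F_a$ is then a union of strata. If $F_{2\kappa+1}\ne\emptyset$, we can trace the definition backwards and find strata $S_1,\dots,S_{2\kappa+1}$ with $S_{a+1}\subset\overline{S_a}$. Those of odd index lie in $\Sigma$, and those of even index are disjoint from $\Sigma$.

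Two of the $\kappa+1$ strata of odd index, say $S_a$ and $S_{a'}$ with $a<a'$, lie in the same one of the $\kappa$ sets. Write this set as $U\cap Z$, with $U$ open and $Z$ closed. Then $S_{a+1}\subset\overline{S_a}\subset Z$. Also $S_{a+1}$ meets $U$, because its closure contains $S_{a'}$. So $S_{a+1}$ meets $\Sigma$, a contradiction. This proves (\ref{eq:sum}).

{\em Step 4: the summands.} For $2\le i\le a$, Lemma~\ref{le:dual} and (S2) give
$$\gamma([B_i]_iG^{i-1})=\gamma([B_i^*]_{i-1}[L_{i-1}]_{i-1}G^{i-2})=\gamma([B_{i-1}]_{i-1}G^{i-2}).$$
This requires $\eps_i\ll\delta_i$ to be small in terms of $B_i$, which depends only on parameters of larger index. There are finitely many sequences, so one choice serves them all. Descending from $i=a$ and using (S6), we get
$$\gamma(G^\LL)=\gamma((\Q_Q)_{B_1})=\bm(B(\LL)\cap Q).\qedhere$$
\end{proof}

\begin{remark}\label{re:shape}
The set $B(\LL)$ is given by the conditions of $L_1$ and by shifted conditions of $L_2,\dots,L_a$. For $i\ge2$, the conditions $P>0$, $P<0$, $P=0$ of $L_i$ become
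$$P\ge\beta_i,\qquad P\le-\beta_i,\qquad-\alpha_i<P<\alpha_i$$
if $i$ is even. If $i$ is odd, strict and non-strict inequalities are interchanged. Here
$$\alpha_i=\eps_i-\delta_{i-1}+\eps_{i-2}-\cdots,\qquad\beta_i=\delta_i-\eps_{i-1}+\delta_{i-2}-\cdots,$$
and both sums stop at index $2$. Since $0<\alpha_i<\beta_i$, the three shifted conditions exclude one another. Two different leaves part at some vertex. Hence the sets $B(\LL)$, for different sequences of the same length, are disjoint.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:general}]
It suffices to treat a tree of height $h\ge1$. There are at most $3^{ah}$ alternating sequences of length $a$. Each $B(\LL)$ is given by at most $2ah$ conditions on polynomials that are computed together by at most $ah$ operations. By Lemmas~\ref{le:sub} and \ref{le:short},
$$\bb(\Sigma)\le\sum_{a=1}^{2\kappa}3^{ah}C_0^{2ah}\le C^{\kappa h}.$$
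A network of size $h$ has at most $h$ inputs. So $\kappa\le h+1$, which gives the last assertion.
\end{proof}

\begin{theorem}\label{th:proj}
Let $\Sigma\subset\Real^n$ be decided by an algebraic computation tree of height $h$, or by an arithmetic network of size $h$. Let $\rho:\Real^n\to\Real^{n-r}$ be the coordinate projection, and suppose that $\bb_m(\rho(\Sigma))\ne0$. Then
$$h\ge c\,\frac{\log\bb_m(\rho(\Sigma))}{m+1}.$$
\end{theorem}

The proof uses the same two propositions as \cite{GV14}. A factor $m+1$ is saved by taking fibre products of individual leaves, without building a tree for their union.

\begin{proof}
Again consider a tree with $h\ge1$. For a Yes leaf set $L$, define $L_{\delta,\eps}$ by replacing $P>0$, $P<0$, $P=0$ with $P\ge\delta$, $P\le-\delta$, $|P|\le\eps$, and intersecting with $[-1/\delta,1/\delta]^n$. Put $S_{\delta,\eps}=\bigcup_L\rho(L_{\delta,\eps})$.

The sets $L_{\delta,\eps}$ are compact and $\rho$ is open. So this family satisfies the hypotheses of Proposition~\ref{pr:tel} in the one-point compactification of $\Real^{n-r}$, and $\bigcup_\delta S_{\delta,0}=\rho(\Sigma)$. Therefore $\bb_m(\rho(\Sigma))\le\bb_m(Y)$, where $Y=\bigcup_{i=0}^mS_{\delta_i,\eps_i}$.

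Let $X$ be the disjoint union of all the sets $L_{\delta_i,\eps_i}$, mapped onto $Y$ by $\rho$. By (\ref{eq:range}), it has at most $(m+1)3^h\le9^h$ pieces. So the fibre product $W_p$ is a disjoint union of at most $9^{(p+1)h}$ compact sets in $\Real^{n-r}\times(\Real^r)^{p+1}$. Each of them is cut out of a product of intervals by the conditions along $p+1$ paths. Lemma~\ref{le:short} applies with $\ell=2(p+1)h$, and Proposition~\ref{pr:gvz} gives
$$\bb_m(Y)\le\sum_{p=0}^m9^{(p+1)h}C_0^{2(p+1)h}\le C^{(m+1)h}.\qedhere$$
\end{proof}

\section{Optimality}

\begin{theorem}\label{th:sharp}
For all integers $k,p\ge1$ there is a set $\Sigma\subset\Real^{2k-1}$ with
$$\kappa(\Sigma)\le k,\qquad\bb_{k-1}(\Sigma)\ge2^{kp},$$
which is decided by a tree of height $O(p+\log k)$ with linear tests, and by a network of size $O(p+k)$.
\end{theorem}

\begin{proof}
Define $\iota:\Real^{k-1}\to\{1,\dots,k\}$ by binary search. Start with the range $[1,k]$. While the current range $[l,l']$ has $l<l'$, put $j=\lfloor(l+l')/2\rfloor$. Pass to $[l,j]$ if $y_j\ne0$, and to $[j+1,l']$ if $y_j=0$. Let $\iota(y)$ be the index that remains. With $E=\{1,\dots,2^p\}$, put
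$$\Sigma=\{(x,y)\in\Real^k\times\Real^{k-1}:\ x_{\iota(y)}\notin E\}.$$
Each fibre of $\iota$ is a conjunction of conditions $y_j=0$ and $y_j\ne0$. So $\Sigma$ is the union of the $k$ locally closed sets $\{x_i\notin E\}\times\iota^{-1}(i)$.

A tree finds $\iota(y)$ with $\lceil\log k\rceil$ tests. A network produces $x_{\iota(y)}$ with $k-1$ sign gates and $k-1$ selection gates. To test whether a number $t$ lies in $E$, run through $e=p-1,\dots,0$, subtracting $2^e$ from $t$ whenever $t>2^e$, and check whether the result is $1$. This takes $O(p)$ steps in either model.

The projection $(x,y)\mapsto x$ maps $\Sigma$ into $\Real^k\setminus E^k$. For $x\notin E^k$ put
$$y_j(x)=\sum_{i\le j}\operatorname{dist}(x_i,E),\qquad j=1,\dots,k-1.$$
Let $i_0$ be the first index with $x_{i_0}\notin E$. Then $y_j(x)\ne0$ exactly when $j\ge i_0$, so $\iota(y(x))=i_0$ and $(x,y(x))\in\Sigma$. Thus the projection has a continuous section, and
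$$\bb_{k-1}(\Sigma)\ge\bb_{k-1}(\Real^k\setminus E^k)\ge2^{kp}.\qedhere$$
\end{proof}

Take $p\ge\log k$ for trees and $p\ge k$ for networks. Then $\log\bb_{k-1}(\Sigma)\ge ckh$. So the denominators in Theorems~\ref{th:general} and \ref{th:proj} are optimal, the latter already for $r=0$. The denominators $n$ and $m+1$ in the first two bounds of Proposition~\ref{pr:gv} are optimal too. By (\ref{eq:range}), the examples cover the whole range of possible heights, up to a constant factor. The case $p=k$ shows that the square root in Theorem~\ref{th:general} cannot be removed.

\begin{proposition}\label{pr:depth}
There are sets $\Sigma\subset\Real^n$, $n=2k$, decided by networks of depth $O(\log n)$, such that $\log\bb(\rho(\Sigma))=\Omega(n^2)$. Hence the denominator $n$ in the last bound of Proposition~\ref{pr:gv} cannot be replaced by $n^{1-\eps}$ for any $\eps>0$.
\end{proposition}

\begin{proof}
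Let $\Sigma$ consist of the pairs $(x,z)\in\Real^k\times\{0,1\}^k$ for which $t=\sum_i2^{i-1}z_i$ is a root of $t^k+x_kt^{k-1}+\dots+x_1$. Balanced sums and products test this in depth $O(\log k)$.

The projection to the $x$-space is a union of $2^k$ hyperplanes. Any $k$ of them meet, and no $k+1$ do. By the nerve theorem, the union is homotopy equivalent to the $(k-1)$-skeleton of a simplex with $2^k$ vertices. So $\bb_{k-1}(\rho(\Sigma))\ge\binom{2^k-1}{k}=2^{\Omega(k^2)}$.
\end{proof}

\section{Application}

We apply Lemma~\ref{le:sub} to sets given by arbitrary Boolean combinations of equations and inequalities.

\begin{theorem}\label{th:milnor}
Let $s\ge n$ and $d\ge1$.
\begin{itemize}
\item[(i)] If a nonempty set $\Sigma\subset\Real^n$ is defined by a Boolean formula in $s$ polynomials of degree at most $d$, then
$$\bb(\Sigma)\le\big(C\,\kappa(\Sigma)\,sd/n\big)^n.$$
\item[(ii)] For every integer $\kappa$ with $1\le\kappa\le n$, there is such a set with $\kappa(\Sigma)\le\kappa$ and $\bb(\Sigma)\ge(c\,\kappa sd/n)^n$.
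\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
First consider any family of $t\ge n$ polynomials of degree at most $d$. Let $R_\sigma$ be the part of a closed cube $Q$ on which they have the sign vector $\sigma$. We claim that
\begin{equation}\label{eq:signs}
\sum_\sigma\bm(R_\sigma)\le(Ctd/n)^n.
\end{equation}
For small $\eta>0$, let $A_\sigma\subset R_\sigma$ be the set where $|P|\ge\eta$ for every $P$ with $\sigma(P)\ne0$. Let $E_\sigma\subset A_\sigma$ be the set where at least one of these inequalities is an equality. By Proposition~\ref{pr:hardt}, $A_\sigma\setminus E_\sigma$ is homeomorphic to $R_\sigma$. So $\bm(R_\sigma)\le\bb(A_\sigma)+\bb(E_\sigma)$ by (\ref{eq:bm}).

The sets $A_\sigma$ are compact and pairwise disjoint. Both $\bigcup A_\sigma$ and $\bigcup E_\sigma$ satisfy the hypothesis of Proposition~\ref{pr:bpr} with at most $3t+2n$ polynomials. This proves (\ref{eq:signs}).

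Now take the sign tree that tests the $s$ given polynomials in turn, and fix $a$. By Remark~\ref{re:shape}, the sets $B(\LL)\cap Q$ with $\LL$ of length $a$ are disjoint. Each is a union of sets $R_\sigma$ for the family of all $P$, $P\pm\alpha_i$, $P\pm\beta_i$ with $2\le i\le a$. This family has at most $4as$ members. By (\ref{eq:bm}) and (\ref{eq:signs}),
$$\sum_\LL\bm(B(\LL)\cap Q)\le(Casd/n)^n.$$
Lemma~\ref{le:sub} adds up $2\kappa(\Sigma)\le4^n$ such sums, each with $a\le2\kappa(\Sigma)$. This gives (i).
\end{proof}

For (ii) we generalize the ``parity of integers'' sets of \cite{GV14,GV15}. We need a classical fact \cite{Bj,St}. For nonempty $R\subset\{1,\dots,n-1\}$, order by inclusion the subsets of $\{1,\dots,n\}$ whose cardinality lies in $R$. The order complex of this poset has dimension $|R|-1$. Its top reduced Betti number is the number $w(R)$ of permutations of $1,\dots,n$ with descent set exactly $R$.

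\begin{proof}[Proof of (ii)]
Put $q=\lfloor s/n\rfloor d\ge sd/(2n)$ and $E=\{1,\dots,q\}$. The condition $x_i\in E$ can be expressed with $\lfloor s/n\rfloor$ polynomials of degree $d$. If $\kappa\le3$, take $\Sigma=E^n$, which has $q^n$ points.

Otherwise put $k=\lfloor\kappa/2\rfloor$, so that $2\le k\le n/2$ and $k\ge\kappa/3$. Let $\nu(x)$ be the number of coordinates of $x$ that are not in $E$. For $R\subset\{1,\dots,n-1\}$ put
$$\Sigma_R=\{x\in\Real^n:\ \nu(x)\in R\}.$$
Each level set of $\nu$ is locally closed, so $\kappa(\Sigma_R)\le|R|$.

Identify $\Real$ with $(0,q+1)$ by a homeomorphism fixing $E$. Then $\Sigma_R$ becomes the union of those open cells of the unit grid in $(0,q+1)^n$ whose dimension lies in $R$. It deformation retracts onto the order complex $\Delta$ of the poset of these cells. To see this, pass to the barycentric subdivision and shrink to zero the barycentric coordinates at the centres of all other cells.

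The complex $\Delta$ has dimension $|R|-1$. For each $v\in E^n$, the cells with lower corner $v$ span a copy of the order complex described above. These $q^n$ copies are disjoint. Their top-dimensional cycles cannot bound in $\Delta$, so
\begin{equation}\label{eq:desc}
\bb_{|R|-1}(\Sigma_R)\ge q^nw(R).
\end{equation}

It remains to choose $R$. Distribute the numbers $1,\dots,n$ among $k$ ordered blocks, so that each block receives one of the $k$ smallest numbers and one of the $k$ largest. This can be done in $(k!)^2k^{n-2k}$ ways. Write each block in increasing order and concatenate. The resulting permutation has descents exactly at the $k-1$ boundaries between blocks, and it determines the distribution.

There are fewer than $2^n$ possible descent sets. So some $R$ with $|R|=k-1$ satisfies
$$w(R)\ge2^{-n}(k!)^2k^{n-2k}\ge2^{-n}e^{-2k}k^n\ge\Big(\frac{k}{2e}\Big)^n.$$
By (\ref{eq:desc}), $\bb(\Sigma_R)\ge(\kappa sd/(12en))^n$.
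\end{proof}

\begin{example}
Let $n$ be even, and let $\Sigma$ be the set of points of $\Real^n$ with an odd number of nonzero coordinates. It is a union of fewer than $3^n$ convex cones, and a tree of height $n$ decides it. Up to a translation it is $\Sigma_R$ with $q=1$ and $R=\{1,3,\dots,n-1\}$. A permutation with the $n/2$ largest numbers in the odd positions has descent set $R$. So (\ref{eq:desc}) gives
$$\bb(\Sigma)\ge((n/2)!)^2=2^{\Omega(n\log n)}.$$
Thus the coordinate hyperplanes alone show that Proposition~\ref{pr:yao} does not extend to the singular homology of arbitrary sets.
\end{example}

\end{document}
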